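\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\den}{\operatorname{den}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mark}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Denominators of the natural pseudodistance:\\ three on surfaces, unbounded from dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donatini and Frosini proved that the natural pseudodistance between two $C^1$ functions on a closed manifold is a difference of critical values divided by a positive integer $k$. They showed that $k\le 2$ suffices on curves and $k\le 3$ on surfaces. This left open whether $k=3$ is ever needed on a surface, and whether $k$ is bounded in the next dimension. We settle both questions. The denominator $3$ is needed on every closed non-orientable surface of genus at least $5$. Every positive integer is needed on every closed manifold of dimension at least $3$. In both cases this happens on an open set of pairs of functions. The examples come from filters on a fixed triangulation, some of whose values can be erased by monotone reparametrisation and yet pass constraints from one function to the other.
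\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

In Topological Data Analysis a shape is often modelled by a real-valued function on a manifold $M$. Two such functions are compared by the \emph{natural pseudodistance}
\[
d(f,g):=\inf_{h}\|f-g\circ h\|_\infty ,
\]
where $h$ runs over all homeomorphisms of $M$. This quantity is hard to compute. It serves as the standard against which computable distances, such as the bottleneck distance between barcodes, are measured. See \cite{Fr21} for a survey.

Although $d$ is an infimum over an infinite dimensional group, its values are very constrained. Donatini and Frosini \cite{DF04} showed that for $C^1$ functions on a closed manifold
\[
d(f,g)=\frac{|c-c'|}{k}
\]
for two critical values $c,c'$ and a positive integer $k$. We call the least such $k$ the \emph{denominator} of the pair. On curves the denominator is $1$ or $2$, and both occur \cite{DF09}. On surfaces it is at most $3$ \cite{DF07}. Two questions remain from this work. Does the third case for surfaces ever occur? And does the sequence of bounds $2,3$ continue to manifolds of dimension three and above?

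In this paper we show that the answer to the first question is yes and the answer to the second is no.

\subsection*{Content and results}

We first prove that every closed non-orientable surface of genus at least $5$ carries a pair of smooth functions with denominator $3$ (Theorem~\ref{thm:surface}). So the theorem of \cite{DF07} is sharp. We then prove that every closed manifold of dimension at least $3$, for instance the $3$-sphere, carries a pair with denominator exactly $k$ for every $k\ge1$ (Theorem~\ref{thm:main}). Together with the upper bounds above, this determines the supremum of the denominators in each dimension:
\[
\begin{array}{c|ccc}
\dim M & 1 & 2 & \ge 3\\ \hline
\text{supremum} & 2 & 3 & \infty
\end{array}
\]
The denominators of our examples are unchanged by $C^1$-small perturbations, so they also occur for Morse functions (Corollary~\ref{cor:open}).

Our starting point is an idea from Leygonie and Tillmann's study of the fiber of persistent homology \cite{LT}. They let the monoid of non-decreasing maps of an interval, which is the closure of the group of increasing homeomorphisms, act on the filters of a fixed simplicial complex. They find that the values of a filter which are not endpoints of bars are free coordinates of the fiber, moved around by this action. We use the same action on smooth functions. If the sublevel complex of a filter changes by a collapse at some value, then this value can be erased from the critical values at no cost in $d$ (Proposition~\ref{prop:smoothing}).

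An erased value is free for one function, but it need not be free for a pair. We construct two filters at distance $1$ on one triangulation, in which the values $1,2,\dots,k-1$ are erased, alternately from the second filter and from the first. The values $0$ and $k$ remain critical. We then show that a homeomorphism with $\|f-g\circ h\|_\infty\le\delta<1$ would force an event at level $\delta$ for one function, then at level $2\delta$ for the other, and so on. The last event would take place at level $k\delta$, whereas it is impossible below $k$. On surfaces the obstruction is the forced crossing of two one-sided loops. In higher dimensions each step turns a loop into a closed surface and the surface into a new loop, and this step can be repeated indefinitely.

\subsection*{Related work}

The closest earlier work is the series \cite{DF04,DF07,DF09}. The idea that the integer $k$ counts the steps in a chain running alternately through levels of the two functions is from \cite{DF04}, where it is used to prove the formula above. Our task is to build chains that no homeomorphism can break. We know of no published example with denominator greater than $2$.

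The usual lower bounds for $d$ come from size functions and barcodes \cite{DFL,CEH}. They are differences or half-differences of critical values, so they cannot certify a larger denominator (Remark~\ref{rem:bottleneck}). For simple Morse functions on orientable surfaces, Di Fabio and Landi \cite{DL} identify $d$ with an edit distance between Reeb graphs. In a homotopical setting, Lanari and Scoccola \cite{LS} use Toda brackets to obstruct the improvement of an interleaving. Our obstructions are instead intersection numbers in the ambient manifold. The principle that collapses play the role of regular values is the basis of Forman's discrete Morse theory \cite{Fo}.

\section{Filters and the natural pseudodistance}

In section~\ref{sec:den} we recall the theorems of Donatini and Frosini. In section~\ref{sec:smoothing} we pass from filters to smooth functions and erase the values at which only a collapse takes place. In section~\ref{sec:markers} we introduce markers, which give some homological control over an arbitrary homeomorphism.

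Throughout, $M$ is a closed connected smooth manifold. Homology, cohomology, intersection numbers and linking numbers have coefficients in $\FF$.

\subsection{The denominator of a pair of functions}\label{sec:den}

\begin{theorem}[Donatini--Frosini \cite{DF04,DF07}]\label{thm:DF}
Let $f,g:M\to\R$ be $C^1$. There are a positive integer $k$ and numbers $c,c'$, each a critical value of $f$ or of $g$, such that $k\,d(f,g)=|c-c'|$. If $M$ is a surface, one can take $k\le3$.
\end{theorem}

\begin{definition}
The \emph{denominator} $\den(f,g)$ is the least such $k$.
\end{definition}

\subsection{Reparametrisation and inessential values}\label{sec:smoothing}

Let $K$ be a smooth triangulation of $M$. As in \cite{LT}, a \emph{filter} is a function $F:K\to\R$ that is monotonic for face inclusions. Equivalently, each $K^F_t:=\{\rho\in K \mid F(\rho)\le t\}$ is a subcomplex. Collapses are understood in the polyhedral sense, so subdivision is allowed.

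\begin{definition}
A value $t$ of $F$ is \emph{inessential} if $K^F_t$ collapses to $\{\rho \mid F(\rho)<t\}$, and \emph{essential} otherwise.
\end{definition}

The least and greatest values of a filter are always essential. We use the following standard facts on regular neighbourhoods. See \cite{Hi} for the smooth theory and \cite[Chapter~3]{RS} for the piecewise linear theory on which it rests.

\begin{theorem}\label{thm:nbhd}
Every subcomplex $A$ of $K$ has arbitrarily small smooth regular neighbourhoods $N$. Such an $N$ is a compact smooth submanifold of codimension $0$ with $A\subset\inte N$, and the inclusions $A\subset N$ and $M\setminus N\subset M\setminus A$ are homotopy equivalences. Suppose that $A'$ collapses to $A$, possibly with $A'=A$. If $N\subset \inte N'$ are smooth regular neighbourhoods of $A$ and $A'$ respectively, then $N'\setminus\inte N$ is diffeomorphic to $\partial N\times[0,1]$.
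\end{theorem}

In terms of the handle decomposition given by $K$, the last statement says that an elementary collapse is a cancelling pair of handles.

\begin{proposition}\label{prop:smoothing}
Let $F,G$ be filters with the same least value and the same greatest value, and with $|F-G|\le1$. Let $\mathcal A$ be a finite family of compact subsets of $M$. There are smooth functions $f_0,g_0,f,g$ on $M$ such that:
\begin{itemize}
\item[{\bf (a)}] $\|f_0-g_0\|_\infty\le1$.
\item[{\bf (b)}] For every $t$, the set $\{f_0\le t\}$ is a smooth regular neighbourhood of $K^F_t$. A component of it meets a member of $\mathcal A$ only if the corresponding component of $K^F_t$ does. The same holds for $g_0$ and $G$.
\item[{\bf (c)}] $d(f,f_0)=d(g,g_0)=0$. The critical values of $f$ and $g$ are exactly the essential values of $F$ and $G$ respectively.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the finite set of numbers between the least and greatest value that differ from a value of $F$ or $G$ by an integer. Write $t^+$ and $t^-$ for the successor and predecessor of $t$ in $\mathcal T$. Put $N^F_t=N^G_t=M$ for $t\ge\max\mathcal T$.

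By descending induction on the remaining $t\in\mathcal T$, choose smooth regular neighbourhoods $N^F_t\subset\inte \tilde N^F_t$ of $K^F_t$ such that
\[
\tilde N^F_t\subset\inte N^F_{t^+}\qquad\text{and}\qquad \tilde N^F_t\subset N^G_{t+1},
\]
and likewise with $F$ and $G$ exchanged. This is possible because $K^F_t\subset K^F_{t^+}\cap K^G_{t+1}$. We also take these neighbourhoods small enough to satisfy the condition on $\mathcal A$ in (b).

We now construct $f_0$ and $f$, dropping the superscript $F$. The construction of $g_0$ and $g$ is the same. By Theorem~\ref{thm:nbhd}, each layer $\tilde N_t\setminus\inte N_t$ is a product. So is $N_t\setminus\inte\tilde N_{t^-}$ whenever $t$ is not an essential value. Let $a<b$ be consecutive essential values. Stacking the layers gives
\[
\tilde N_{b^-}\setminus\inte N_a\;\cong\;\partial N_a\times[a,b],
\]
with all the intermediate boundaries as slices. Let $\pi$ be the projection to $[a,b]$.

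Choose two smooth maps $\psi,\chi:[a,b]\to[a,b]$ that fix the endpoints and have all derivatives zero there. We require that $\psi\circ\pi$ increases strictly from $t$ to $t^+$ across each layer $\tilde N_t\setminus\inte N_t$ and is constant on the other layers. We require that $\chi'>0$ on $(a,b)$. On this product put $f_0:=\psi\circ\pi$ and $f:=\chi\circ\pi$. What remains of $M$ is one piece $N_a\setminus\tilde N_{a^-}$ for each essential value $a$ (just $N_a$ for the least value), and there we put $f_0=f=a$.

Both functions are smooth, and the critical values of $f$ are the essential values. For $t\le s<t^+$, the set $\{f_0\le s\}$ is $N_t$ together with part of the collar $\tilde N_t\setminus\inte N_t$. This gives (b). It also gives
\[
\{f_0\le s\}\subset\tilde N^F_t\subset N^G_{t+1}\subset\{g_0\le s+1\}.
\]
Hence $g_0\le f_0+1$, and (a) follows by symmetry.

Finally, $\theta:=\chi^{-1}\circ\psi$ is a continuous non-decreasing map of $[a,b]$ fixing the endpoints. As in \cite{LT}, it is the limit as $s\to0^+$ of the homeomorphisms $\theta_s:=(1-s)\theta+s\,\mathrm{Id}$. The maps $\mathrm{Id}\times\theta_s$ on the various products extend by the identity to a homeomorphism $h_s$ of $M$, and $f\circ h_s\to f_0$ uniformly. So $d(f,f_0)=0$.
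\end{proof}

By the triangle inequality, $d(f,g)=d(f_0,g_0)\le1$. This gives the criterion used in both of our constructions.

\begin{corollary}\label{cor:criterion}
In the situation of Proposition~\ref{prop:smoothing}, assume that:
\begin{itemize}
\item[{\bf (i)}] $0$ and $k$ are each an essential value of $F$ or of $G$, and no other two such values differ by a positive integer;
\item[{\bf (ii)}] no homeomorphism $h$ of $M$ satisfies $\|f_0-g_0\circ h\|_\infty<1$.
\end{itemize}
Then $d(f,g)=1$ and $\den(f,g)=k$. \qed
\end{corollary}

\subsection{Markers}\label{sec:markers}

\begin{definition}
Disjoint connected subcomplexes $m_1,\dots,m_r$ are \emph{markers} for $F$ and $G$ if there are levels $s_1,\dots,s_r$ with $s_{i+1}>s_i+2$ such that $F=G=s_i$ on $m_i$, and $F,G>s_r+2$ on all other simplices.
\end{definition}

The next lemma is the usual interleaving argument from the stability theory of persistence \cite{CEH}.

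\begin{lemma}\label{lem:markers}
Let $h$ be a homeomorphism with $\|f_0-g_0\circ h\|_\infty\le1$. Then $h^{-1}(m_i)$ lies in the component of $\{f_0\le s_i+1\}$ containing $m_i$, and its inclusion into this component is an isomorphism on homology. The symmetric statement holds for the inclusion of $m_i$ into $\{g_0\circ h\le s_i+1\}$.
\end{lemma}

\begin{proof}
Consider the inclusions
\[
\{g_0\circ h\le s_i\}\subset\{f_0\le s_i+1\}\subset\{g_0\circ h\le s_i+2\}.
\]
All three spaces have the homotopy type of $m_1\sqcup\dots\sqcup m_i$, and the composite is a homotopy equivalence. So the first inclusion is injective on homology, and hence bijective by a dimension count. In particular it is a bijection on components. By induction, it sends the component of $h^{-1}(m_j)$ to that of $m_j$ for $j<i$. It therefore does so for $j=i$ as well.
\end{proof}

\section{The denominator three on non-orientable surfaces}

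In section~\ref{sec:surface} we build a surface and two filters from which the values $1$ and $2$ are erased. In section~\ref{sec:loops} we show that a homeomorphism of cost less than $1$ would produce two disjoint one-sided loops that are forced to meet. This proves the following result.

\begin{theorem}\label{thm:surface}
Let $M$ be a connected sum of $m\ge5$ projective planes. There are smooth functions $f,g$ on $M$ with $d(f,g)=1$ and $\den(f,g)=3$.
\end{theorem}

Recall that a loop $\omega$ on a surface is \emph{one-sided} if $w_1(\omega)=1$, or equivalently $\omega\cdot\omega=1$. Loops need not be embedded.

\subsection{The surface and its two filters}\label{sec:surface}

Present the projective plane as a disc with boundary word $\gamma\beta^{-1}\gamma\beta^{-1}$, where $\beta$ and $\gamma$ are edges from a vertex $u$ to a vertex $x$. The loop $\beta\cup\gamma$ is one-sided. Join the two corners labelled $u$ by a diameter $e$. This cuts the disc into two triangles $P$ and $H$, each with sides $\beta,\gamma,e$. We modify this surface in three steps.

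\begin{enumerate}
\item Inside $H$, draw a small loop $q$ at $x$ and a small loop $\lambda$ at $u$, bounding disjoint discs. Remove the open disc bounded by $\lambda$. Remove a smaller open disc from inside $q$, and glue the two resulting circles. The region inside $q$ becomes an annulus $Q$ between $q$ and $\lambda$.
\item Inside $P$, draw an edge $r$ from $u$ to a new vertex $v$, and a small loop $\lambda'$ at $v$. Remove the open disc bounded by $\lambda'$. Remove an open disc from the interior of $H$, and glue the two resulting circles.
\item Replace a further disc in the interior of $H$ by a closed disc $S$ with $m-5$ cross-caps.
\end{enumerate}

We have added two handles and $m-5$ cross-caps, so the result is $M$. From now on $P,Q,H$ denote the open regions complementary to the edges and to $S$. Thus $P$ is a disc, $Q$ is an annulus and $H$ is planar. Let $\mu$ be the core circle of $Q$, which is parallel to $\lambda$. Let $\mu'\subset H$ be a circle parallel to $\lambda'$.

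Each of the two gluings can be made in two ways, and we now fix them. Let $\kappa$ be an arc across $Q$ from $u$ to $x$, meeting $\mu$ once. Exactly one of the loops $\kappa\cup\beta$ and $\kappa\cup\gamma$ is one-sided, and the first gluing decides which. We choose it so that
\begin{equation}\label{eq:lower}
w_1(\kappa\cup\beta)=0,\qquad w_1(\kappa\cup\gamma)=1.
\end{equation}
Next fix points $p\in P$ and $o\in H$. Let $\gamma^*$, $e^*$ and $\kappa^*$ be arcs from $p$ to $o$ that cross $\gamma$, $e$ and $\lambda'$ respectively, once each, and otherwise stay in $P\cup H$. The loop $\gamma^*\cup e^*$ is one-sided, since in the original projective plane it crosses $\beta\cup\gamma$ once. We choose the second gluing so that
\begin{equation}\label{eq:upper}
w_1(\kappa^*\cup e^*)=0,\qquad w_1(\kappa^*\cup\gamma^*)=1.
\end{equation}

Triangulate $M$ compatibly with this decomposition. Define filters, constant on each open piece, by the table below. The circles $\lambda$ and $\lambda'$ include their vertices $u$ and $v$.
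\[
\begin{array}{c|ccc|ccccccc|cc}
 & S&\lambda&\lambda'& x&q&\beta&\gamma&e&r&P& Q&H\\ \hline
F& -30.5&-20.4&-10.3& 0&0.1&0.2&2&1.8&1.9&2& 10.4&20.3\\
G& -30.5&-20.4&-10.3& 1&1.05&1.15&1&2.75&2.85&3& 10.4&20.3
\end{array}
\]
We have $|F-G|\le1$, and $S,\lambda,\lambda'$ are markers.

The value $1$ is inessential for $G$, because the edge $\gamma$ collapses from its free vertex $x$. The value $2$ is inessential for $F$, because the disc $P$ collapses from its free edge $\gamma$. The value $0$ of $F$ and the value $3$ of $G$ are essential, since the Euler characteristic changes there. All other values have distinct non-zero fractional parts. So condition (i) of Corollary~\ref{cor:criterion} holds with $k=3$.

Let $f_0,g_0$ be given by Proposition~\ref{prop:smoothing}, with $\mathcal A=\{\{p\},\{o\},e^*,\kappa^*,\mu,\mu'\}$.

\subsection{Two one-sided loops}\label{sec:loops}

Suppose that $\|f_0-g_0\circ h\|_\infty\le\delta<1$, and put $g_1:=g_0\circ h$. For $A\subset M$ write $A^h:=h^{-1}(A)$, so that the sets $A^h$ play the same role for $g_1$ as the sets $A$ do for $g_0$. By Lemma~\ref{lem:markers},
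\[
[\lambda^h]=[\lambda]=[\mu]\quad\text{and}\quad[\lambda'^h]=[\lambda']=[\mu']\qquad\text{in }\HH_1(M).
\]
Since $g_1(o^h)=20.3$, the point $o^h$ lies in $\{f_0>11\}$, which is a connected subset of $H$.

\begin{lemma}\label{lem:low}
There is a one-sided loop through $u$ in $\{g_1\le\delta\}\cup\{f_0\le0.2\}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement of the component of $\{g_1>1.1\}$ that contains $o^h$. The complex $K^G_{1.1}$ is the disjoint union of $S$, $\lambda'$ and $\lambda\cup\gamma\cup q$. Its complement has two components, one of which is $Q$. So $\Omega=\{g_1\le1.1\}\cup Q^h$. It has three components, which deformation retract to $S^h$, $\lambda'^h$ and $(\overline Q\cup\gamma)^h$. The first homology of the third component is generated by $\lambda^h$ and $(\kappa\cup\gamma)^h$. By \eqref{eq:lower}, every loop $\omega$ in that component satisfies
\begin{equation}\label{eq:w1low}
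w_1(\omega)=\omega\cdot\lambda^h=\omega\cdot\mu .
\end{equation}

The set $M\setminus\Omega$ is connected, lies in $\{f_0>0.1\}$ and meets $H$. It therefore misses $\overline Q$, because $f_0\le0.1$ on the frontier $q\cup\lambda$ of $Q$. Hence $\kappa\subset\Omega$.

Both ends $u,x$ of $\kappa$ lie in $\{g_1\le\delta\}$, since $f_0\le0$ there. This set has three components, one for each marker, and they lie in different components of $\Omega$. By Lemma~\ref{lem:markers}, $u$ lies in the component of $\lambda^h$. So $x$ does too, and there is a path $\nu$ from $u$ to $x$ in $\{g_1\le\delta\}$.

On $\nu$ we have $f_0\le2\delta<2$, so $\nu$ misses $\mu$. Thus $(\kappa\cup\nu)\cdot\mu=1$, and $\kappa\cup\nu$ is one-sided by \eqref{eq:w1low}. Since $\kappa\cup\beta$ is two-sided, the loop $\nu\cup\beta$ is one-sided.
\end{proof}

\begin{lemma}\label{lem:high}
There is a one-sided loop in $\{f_0>2\}\cup\{g_1\ge2.75\}$.
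\end{lemma}

\begin{proof}
Let $\Gamma:=\lambda\cup\beta\cup q\cup e$, the component of $K^F_{1.8}$ containing $\lambda$. Let $\Omega^*$ be the component of $M\setminus(\Gamma\cup S)$ containing $H$. It is the union of $H$, $P$, $\lambda'$ and the open edges $\gamma$ and $r$.

The surface $\Omega^*\setminus\lambda'$ consists of the connected orientable surfaces $H$ and $P\cup r$, joined along the single arc $\gamma$. It is therefore orientable. Its loops, together with $\kappa^*\cup\gamma^*$, generate $\HH_1(\Omega^*)$. By \eqref{eq:upper}, every loop $\omega$ in $\Omega^*$ satisfies
\begin{equation}\label{eq:w1high}
w_1(\omega)=\omega\cdot\lambda'=\omega\cdot\lambda'^h .
\end{equation}

By Lemma~\ref{lem:markers}, $\Gamma$ lies in the component of $\{g_1\le2.8\}$ containing $\lambda^h$, and $S$ lies in the component containing $S^h$. The arc $\kappa^*$ misses the corresponding components of $K^G_{2.8}$. So by Proposition~\ref{prop:smoothing}(b), the arc $(\kappa^*)^h$ misses $\Gamma\cup S$. It ends at $o^h\in H$, and hence lies in $\Omega^*$.

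Its other end satisfies $f_0(p^h)\ge3-\delta>2$. The complement of $K^F_2$ is $Q\sqcup H$, and $\Omega^*$ misses $Q$. So $p^h$ and $o^h$ both lie in $H$, and they are joined by a path $\nu^*$ in $H\cap\{f_0>2\}$.

On $\nu^*$ we have $g_1>1$, so $\nu^*$ misses $\lambda'^h$. By \eqref{eq:w1high}, the loop $(\kappa^*)^h\cup\nu^*$ is one-sided. Since $(\kappa^*\cup e^*)^h$ is two-sided, the loop $\nu^*\cup(e^*)^h$ is one-sided. Finally, $g_1\ge2.75$ on $(e^*)^h$ by Proposition~\ref{prop:smoothing}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $\omega_-$ and $\omega_+$ be the loops of Lemmas~\ref{lem:low} and~\ref{lem:high}. They are disjoint. Indeed, $f_0<2$ and $g_1<1.2$ at every point of $\omega_-$, while $f_0>2$ or $g_1\ge2.75$ at every point of $\omega_+$.

The loop $\omega_-$ lies in the component of $\{f_0\le2\}$ containing $u$, so it misses $S$, $\mu$ and $\mu'$. The loop $\omega_+$ lies in $\{f_0>1\}$, so it misses $S$, $\lambda$ and $\lambda'$. Both classes are therefore orthogonal to $[\lambda]$, $[\lambda']$ and $\HH_1(S)$.

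These span a subspace of dimension $m-3$ in $\HH_1(M)$. Its orthogonal complement has dimension $3$, with basis $[\beta\cup\gamma],[\lambda],[\lambda']$. On this complement, the only non-zero product of basis elements is the square of $[\beta\cup\gamma]$. As $\omega_-$ and $\omega_+$ are one-sided, each has coefficient $1$ on $[\beta\cup\gamma]$. So $\omega_-\cdot\omega_+=1$, which is impossible for disjoint loops.

Thus condition (ii) of Corollary~\ref{cor:criterion} holds, and the theorem follows.
\end{proof}

\section{Every denominator occurs from dimension three}

In section~\ref{sec:blocks} we place a chain of similar blocks inside a ball. In section~\ref{sec:filters} we define two filters such that the $j$-th block allows the value $j$ to be erased. In section~\ref{sec:relay} we show that each block receives a loop from its predecessor and passes a loop to its successor. The outcome is the following result.

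\begin{theorem}\label{thm:main}
Let $M$ be a closed connected smooth manifold of dimension $n\ge3$, and let $k\ge1$. There are smooth functions $f,g$ on $M$ with $d(f,g)=1$ and $\den(f,g)=k$.
\end{theorem}

\subsection{A chain of blocks}\label{sec:blocks}

Write $\R^n=\R^3\times\R^{n-3}$. Let $(x,y,z)$ be the coordinates and $\|\cdot\|$ the supremum norm on $\R^3$. The \emph{standard block} has the following parts. All of them lie in $\R^3$, except for $\alpha$ and $\sigma$ when $n>3$.

\begin{itemize}
\item $B$ is the pyramid with base $\Delta:=[-10,10]^2\times\{0\}$ and apex $(0,0,-10)$. We put $c:=\partial\Delta$, and let $p$ be the middle third of one side of $c$.
\item $Z$ is the torus bounding the solid torus $B\setminus\{|y|<1,\ |z+5|<1\}$. It is the union of $\Delta$ and a one-holed torus $\Theta$ with boundary $c$. We let $\ell\subset\inte\Theta$ be a wedge of two circles to which $\Theta$ deformation retracts.
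\item $R:=\{z\le0,\ 1<\|\cdot\|<2\}$ is a half-shell in $B$.
\item $c'$ is the boundary of the vertical square $[0,3]\times\{0\}\times[0,3]$, and $p':=[1,2]\times\{0\}\times\{0\}$. Thus $c'$ crosses $R$ along $p'$.
\item $\alpha:=\{(0,0)\}\times[-\frac12,1]\times[-1,1]^{n-3}$ is an $(n-2)$-cube, and $\sigma:=\partial\alpha$. The cube $\alpha$ meets $Z$ transversally in one point, the origin. For $n=3$ it is a segment and $\sigma$ is a pair of points.
\item $J$ is the box $[1,2]\times[-\frac12,\frac12]\times[3,4]$. The circles $P$ and $L$ bound its faces $x=1$ and $x=2$. The annulus $U$ between them is the union of the other four faces.
\item $a$ is the arc of $c'$ from $(0,0,1)\in\sigma$ through $(0,0,3)$ to $(1,0,3)\in P$.
\item $b$ is the arc that follows $c'$ from $(2,0,3)\in L$ through $(3,0,3)$ to $(3,0,0)$, and then runs straight to $(10,0,0)\in c$.
\end{itemize}

We assemble the block in five stages, starting from $E^0:=\emptyset$:
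\begin{gather*}
E^1:=\Theta,\qquad E^2:=E^1\cup\alpha\cup a\cup P\cup b\cup L,\qquad E^3:=E^2\cup U,\\
E^4:=E^3\cup J\cup(B\setminus R),\qquad E^5:=E^4\cup R .
\end{gather*}
Note that $c'\subset\Delta\cup E^3$.

Let $\Phi$ be a similarity of $\R^n$, preserving $\R^3$, that takes $B$ to the pyramid with base $[0,3]\times\{0\}\times[0,3]$ and apex $(\frac32,-\frac32,\frac32)$, and takes $p$ to $p'$. It has ratio $3/20$, and $\Phi(c)=c'$. For any part $A$ of the block put $A_j:=\Phi^{j-1}(A)$. In particular $c'_j=c_{j+1}$ and $p'_j=p_{j+1}$.

We check how the blocks meet. The projection of $E^5$ to $\R^3$ lies in $B\cup\Pi$, where $\Pi:=[-4,4]^2\times[0,4]$. We have $\Phi(B\cup\Pi)\subset\Pi$. The projection of $E^5$ meets $\Phi(B)$ exactly in $c'$, and it misses the box
\[
\Phi(\Pi)=[0.9,2.1]\times[0,0.6]\times[0.9,2.1].
\]
It follows that $E^5_j\cap E^5_{j+1}=c_{j+1}$, and that non-consecutive blocks are disjoint.

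Now define
\[
C_1:=c_1,\qquad D_1:=\overline{c_1\setminus p_1},\qquad C_{j+1}:=C_j\cup E^5_j,\qquad D_{j+1}:=C_j\cup E^4_j .
\]
Then $C_j\cap E^5_j=c_j$ and $D_j\cap c_j=\overline{c_j\setminus p_j}$.

\begin{lemma}\label{lem:blocks}
For every $j\ge1$:
\begin{itemize}
\item[{\bf (i)}] $C_j$ deformation retracts to $c_j$;
\item[{\bf (ii)}] $D_j$ is contractible;
\item[{\bf (iii)}] $C_j\cup\Delta_j$ collapses to $D_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $j=1$ is clear. Assume (i) for $j$. Then $C_{j+1}$ and $D_{j+1}$ deformation retract to $E^5_j$ and $E^4_j$ respectively.

The space $E^5$ consists of the contractible sets $B\cup\alpha$ and $J$, joined by two arcs, and $c'$ runs once over each arc. This gives (i) for $j+1$.

The set $B\setminus R$ is the disjoint union of an outer ball and an inner half-cube. In $E^4$ these are joined by the chain $b,J,a,\alpha$. So $E^4$ is contractible, which is (ii).

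For (iii), identify $\overline R$ with $I\times[1,2]$, where $I$ is a $2$-disc. Then $\overline R\cap E^4=I\times\{1,2\}$ and $p'=\{*\}\times[1,2]$ for a point $*\in\partial I$. So $E^5$ collapses to $E^4\cup p'$. Since $\Delta_{j+1}$ meets $C_{j+1}$ only in $c_{j+1}$, it follows that $C_{j+1}\cup\Delta_{j+1}$ collapses to $D_{j+1}\cup\Delta_{j+1}$. The disc $\Delta_{j+1}$ now collapses from its free edge $p_{j+1}$.
\end{proof}

\subsection{The two filters}\label{sec:filters}

We use the blocks $1,\dots,k-1$, so that everything lies in $C_k$. Identify $\R^n$ with an open coordinate ball $O\subset M$. Choose a smooth triangulation $K$ of $M$ in which all the polyhedra above are subcomplexes \cite{Mu}.

The markers are $D_1$ and, for $1\le j\le k-1$, the sets $\ell_j,P_j,L_j$ and the components of $\sigma_j$. Let $\Mark$ be their union. We give them levels below $-2$ that are more than $2$ apart. To all simplices outside $C_k$ we give, in both filters, one level above $k+2$. We choose these auxiliary levels with distinct fractional parts in $(\frac12,1)$.

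Put
\[
\varepsilon:=\frac1{16k},\qquad \tau_{j,i}:=(8j+2i-8)\,\varepsilon\quad(0\le i\le4).
\]
Then $\tau_{1,0}=0$, $\tau_{j,4}=\tau_{j+1,0}$ and $\tau_{k,0}<\frac12$. Write $F_j:=F$ for even $j$ and $F_j:=G$ for odd $j$.

It remains to define the filters on the simplices $\rho$ of $C_k$ that are not in $\Mark$. If $\rho\subset C_1$, put $F(\rho):=0$ and $G(\rho):=1$. Otherwise $\rho$ lies in $C_{j+1}$ but not in $C_j$ for a unique $j$. Let $i$ be least with $\rho\subset E^i_j$, and put
\[
F_{j-1}(\rho):=\begin{cases}j-1+\tau_{j,i}&\text{if } i\le4,\\ j+1&\text{if } i=5,\end{cases}
\qquad
F_j(\rho):=\begin{cases}j&\text{if }\rho\subset\Delta_j,\\ j+\tau_{j,\min(i,4)}-\varepsilon&\text{otherwise.}\end{cases}
\]
In every case $|F(\rho)-G(\rho)|\le1$. The sublevel sets are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|ll|l}
\text{filter}&\text{level}&&\text{sublevel set}\\ \hline
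F_{j-1}& j-1+\tau_{j,i}&(0\le i\le4)&\Mark\cup C_j\cup E^i_j\\
F_j& t\in[j-\frac12,j)&&\Mark\cup D_j\\
F_j& j+\tau_{j,i}&(0\le i\le3)&\Mark\cup C_j\cup\Delta_j\cup E^i_j
\end{array}
\end{equation}
Here $1\le j\le k-1$. The second line, and the first line with $i=0$, also hold for $j=k$. Every other sublevel set is equal to one of these, to a union of markers, to $C_k$ or to $K$. All are subcomplexes, so $F$ and $G$ are filters.

For $1\le j\le k-1$, the sublevel complex of $F_j$ passes at level $j$ from $\Mark\cup D_j$ to $\Mark\cup C_j\cup\Delta_j$. The markers of the blocks $j,\dots,k-1$ miss $C_j\cup\Delta_j$, and the other markers lie in $D_j$. So this value is inessential by Lemma~\ref{lem:blocks}(iii).

The only other integer values are $0$ for $F_0$ and $k$ for $F_k$. These are essential, because $D_1$ and $D_k$ are contractible while $C_1$ and $C_k$ are not. The non-integer values have distinct fractional parts. So condition (i) of Corollary~\ref{cor:criterion} holds.

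Let $f_0,g_0$ be given by Proposition~\ref{prop:smoothing}, with $\mathcal A=\{\alpha_1,\dots,\alpha_{k-1},M\setminus O\}$.

\subsection{Passing a loop along the chain}\label{sec:relay}

Suppose that $\|f_0-g_0\circ h\|_\infty\le\delta<1$. We may enlarge $\delta$ and assume $\delta\ge1-\frac1{2k}$. Then $j\delta\in[j-\frac12,j)$ for $1\le j\le k$. Put
\[
X_j(t):=\begin{cases}\{f_0\le t\}&\text{for $j$ even},\\ \{g_0\circ h\le t\}&\text{for $j$ odd.}\end{cases}
\]
Thus $X_{j-1}(t)=X_{j+1}(t)$ and $X_j(t)\subset X_{j\pm1}(t+\delta)$.

Each $A\subset M$ has a \emph{copy} for $X_j$, namely $A$ itself for even $j$ and $h^{-1}(A)$ for odd $j$. For $t\ge0$, the \emph{main component} of $X_j(t)$ is the one containing the copy of $D_1$. By Lemma~\ref{lem:markers}, the inclusions above send main components to main components.

\begin{proposition}\label{prop:relay}
For $1\le j\le k$, there is a loop in $X_j(j\delta)$ that lies in the main component of $X_{j-1}(j-1+\tau_{j,0})$ and is non-zero in its first homology.
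\end{proposition}

\begin{proof}
For $j=1$ take $c_1\subset X_0(0)\subset X_1(\delta)$.

Let $\omega$ be such a loop for some $j\le k-1$. We drop the index $j$ from the parts of the $j$-th block. Let $Y_i$, $W_i$ and $W$ be the main components of
\[
X_{j-1}(j-1+\tau_{j,i}),\qquad X_j(j+\tau_{j,i})\qquad\text{and}\qquad X_j(j\delta)
\]
respectively. Then $Y_i\subset W_i$ and $W\subset W_0$. Write $A^Y$ and $A^W$ for the copies of a set $A$ for $X_{j-1}$ and $X_j$.

By \eqref{eq:table} and Lemma~\ref{lem:blocks}, the spaces $W$ and $W_0$ are contractible, and the following inclusions are homotopy equivalences:
\begin{gather*}
c^Y\subset Y_0,\qquad Z^W\subset W_1,\qquad(\Delta\cup E^2)^W\subset W_2,\\
(\Delta\cup E^2\cup U)^W\subset W_3,\qquad c'^W\subset W_4 .
\end{gather*}
Here $\Delta\cup E^2$ is homotopy equivalent to $Z\vee P\vee L$, and it meets $U$ exactly in $P\cup L$. The components of $X_j(j\delta)$ other than $W$ are neighbourhoods of markers, and they lie outside $W_0$. Since $\omega\subset Y_0\subset W_0$, it follows that $\omega\subset W$.

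\medskip\noindent\emph{Step 1: from the loop to a closed surface.}
As $W$ is contractible, $\omega$ bounds a $2$-chain $\zeta_1$ in $W$. As $\omega$ is non-zero in $\HH_1(Y_0)=\FF$, the cycle $\omega+c^Y$ bounds a $2$-chain $\zeta_2$ in $Y_0$. Then
\[
\zeta:=\zeta_1+\zeta_2+\Theta^Y
\]
is a $2$-cycle in $W_1$. We claim that it is non-zero in $\HH_2(W_1)=\FF$.

Since $\zeta_1$ and $\zeta_2$ lie in $W_0$, the image of $\zeta$ in $\HH_2(W_1,W_0)$ is the image of the fundamental class under the inclusion
\[
\iota:(\Theta^Y,c^Y)\longrightarrow(W_1,W_0).
\]
The groups $\HH_1(\Theta^Y)$ and $\HH_1(W_1)$ are carried isomorphically by $\ell^Y$ and $\ell^W$. So by Lemma~\ref{lem:markers}, $\iota$ induces an isomorphism between them. For both pairs, relative and absolute $\HH^1$ agree. Hence $\iota^*$ is an isomorphism on relative $\HH^1$. The cup product on $\HH^1(\Theta,c)$ is non-zero, because $\Theta$ has genus one. So there are $\xi_1,\xi_2\in \HH^1(W_1,W_0)$ with
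\[
\langle\xi_1\smile\xi_2,\ \iota_*[\Theta^Y]\rangle=1 .
\]
This proves the claim. Therefore $\zeta$ is homologous to $Z^W$ in $W_1$.

\medskip\noindent\emph{Step 2: the set $W$ meets $\alpha^Y$.}
The sets $\alpha^Y$ and $X_j(j+\tau_{j,1})$ lie in $X_j(j+\tau_{j,2})\subset O^W\cong\R^n$, where we compute linking numbers. By Lemma~\ref{lem:markers}, $\sigma^Y$ is homologous to $\sigma^W$ in $X_j(j+\tau_{j,1})\setminus W_1$. With Step~1 this gives
\[
\lk(\zeta,\sigma^Y)=\lk(Z^W,\sigma^W)=1 ,
\]
since $\alpha$ meets $Z$ transversally once. As $\sigma^Y$ bounds $\alpha^Y$, the cycle $\zeta$ must meet $\alpha^Y$.

Now $\alpha$ misses $C_j\cup\Theta$. So $\alpha^Y$ misses $Y_1$ by Proposition~\ref{prop:smoothing}(b). Both $\zeta_2$ and $\Theta^Y$ lie in $Y_1$. Hence $\alpha^Y$ meets $\zeta_1$, and so it meets $W$.

\medskip\noindent\emph{Step 3: from the intersection point to a new loop.}
We form a path $\nu_1$ from $L^Y$ to $P^Y$ in three parts. It runs from $L^Y$ to a point of $\omega$ inside $b^Y\cup Y_0$. It continues inside $W$ to a point of $\alpha^Y$. It then runs to $P^Y$ inside $(\alpha\cup a)^Y$. This path lies in $W\cup X_{j-1}(j-1+\tau_{j,2})$ and meets $W$, so it lies in $W_2$. Close it up by an arc $\nu_2$ across the annulus $U^Y$, and call the resulting loop $\omega'$. Then $\omega'\subset W_3\subset W_4$, and
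\[
\omega'\subset W\cup X_{j-1}(j-1+\tau_{j,3})\subset X_{j+1}\big((j+1)\delta\big).
\]
Since $W_4$ is the main component of $X_j(j+\tau_{j+1,0})$, it remains to show that $\omega'$ is non-zero in $\HH_1(W_4)$.

The generator of $\HH^1(W_4)=\FF$ vanishes on $W_2$, because $\HH_1(W_2)$ is generated by loops in the balls $B^W$ and $J^W$. It does not vanish on $c'^W\subset W_3$. So its restriction to $W_3$ is the image of the generator $\xi$ of
\[
\HH^1(W_3,W_2)\cong \HH^1(U,\partial U)=\FF .
\]
As $\nu_1\subset W_2$, its value on $\omega'$ is $\xi(\nu_2)$.

The circles $P^W$ and $L^W$ are independent in $\HH_1(W_2)$. A class in $\HH^1(W_2)$ taking the value $1$ on both extends over the annulus $U^W$ to a class $\eta\in \HH^1(W_3)$. Computing on this annulus gives $\langle\xi\smile\eta,[U^W]\rangle=1$.

The annulus $U^Y$ is also a relative cycle of $(W_3,W_2)$. By Lemma~\ref{lem:markers}, its boundary is homologous in $W_2$ to $P^W+L^W$, which is non-zero. Since $\HH_2(W_3,W_2)=\FF$, we get $[U^Y]=[U^W]$. Hence $\langle\xi\smile\eta,[U^Y]\rangle=1$, and $\xi$ restricts to the non-zero class of $\HH^1(U^Y,\partial U^Y)$. That class takes the value $1$ on every arc joining the two boundary circles. So $\xi(\nu_2)=1$, which completes the induction.
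\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ be the loop given by Proposition~\ref{prop:relay} for $j=k$. The set $X_k(k\delta)$ is a regular neighbourhood of the copy of $\Mark\cup D_k=D_k$, so it is contractible. Hence $\omega$ is null-homologous in $X_k(k\delta)\subset X_{k-1}(k+1)$.

On the other hand, the sublevel complex of $F_{k-1}$ is $C_k$ at all levels from $k-1+\tau_{k,0}$ to $k+1$. So the inclusion
\[
X_{k-1}(k-1+\tau_{k,0})\subset X_{k-1}(k+1)
\]
is a homotopy equivalence, and $\omega$ is non-zero in $\HH_1(X_{k-1}(k+1))$. This is a contradiction.

Thus condition (ii) of Corollary~\ref{cor:criterion} holds, and the theorem follows.
\end{proof}

\section{Variations and consequences}

The functions we have constructed are constant on open sets. We now show that this degeneracy plays no role. We then compare $d$ with the bottleneck distance and note the cases that are not covered.

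\begin{corollary}\label{cor:open}
Let $M$ be a closed non-orientable surface of genus at least $5$ and $k=3$, or let $\dim M\ge3$ and $k\ge1$. Then the pairs with denominator $k$ contain a non-empty open subset of $C^1(M)\times C^1(M)$. In particular, there are Morse functions on $M$ with denominator $k$.
\end{corollary}

\begin{proof}
Let $(f,g)$ be the pair constructed above, and let $(f',g')$ be $C^1$-close to it. By compactness of $M$, every critical value of $f'$ or $g'$ is close to a critical value of $f$ or $g$. By the triangle inequality, $d(f',g')$ is close to $1$.

Let $k':=\den(f',g')$, which exists by Theorem~\ref{thm:DF}. It is bounded in terms of the ranges of $f$ and $g$. So $k'$ is close to one of the finitely many differences of critical values of $f$ and $g$. For a small enough perturbation it must equal such a difference. The only positive integer among these differences is $k$, so $k'=k$. Finally, Morse functions are dense in $C^1(M)$.
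\end{proof}

\begin{remark}\label{rem:bottleneck}
Let $f,g$ be Morse functions, and fix a homological degree and a coefficient field. The bottleneck distance between their barcodes is at most $d(f,g)$ by the stability theorem \cite{CEH}. It is also a difference, or half a difference, of endpoints of bars, and these endpoints are critical values. So it is strictly smaller than $d(f,g)$ whenever $\den(f,g)\ge3$. By Corollary~\ref{cor:open}, this strict inequality holds in all degrees and over all fields at once, for all Morse pairs in a non-empty open set.
\end{remark}

\begin{remark}
Theorems~\ref{thm:DF}, \ref{thm:surface} and~\ref{thm:main} determine the possible denominators on every closed manifold of dimension at least $3$, and the largest denominator on every closed non-orientable surface of genus at least $5$. The construction on surfaces uses one cross-cap and two handles. We make no claim about the remaining closed surfaces.
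\end{remark}

\end{document}
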